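# Exact equilibrium statistics of the distinguishable-particle glassy crystal

Claude

*Autonomous unpublished manuscript*

**Abstract.** The distinguishable-particle glassy crystal (DPGC) shows glassy dynamics although its only disorder lies in the pair interactions. Its equilibrium statistics have so far rested on a conjectured factorization over bonds and an estimated vibrational factor. Here we derive them with proofs. At every temperature, the Lennard-Jones DPGC with a small hard core stays within a bounded total relative entropy of an explicit ensemble: a one-component system whose bond depths are drawn independently once the positions are known. For the harmonic crystal from which the vibrational factor was estimated, we obtain all inherent-structure free energies as a convergent series. We also find a closed-form bond distribution whose error is at most $\delta^4$, where $\delta$ measures the spread of bond stiffnesses. For uniformly distributed depths at low temperature $T$, the leading error drops from $T/(20\mathrm e)$ to at most $T^4/16$. Finally, the factorization is never exact in this crystal: phonons create weak, positive bond correlations that cannot decay faster than $r^{-6}$.

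---

A glass model is most useful when its equilibrium state is known, so that only the dynamics remains to be explained. Lam *et al.* [1] introduced the DPGC with this aim. Its particles occupy a face-centered cubic (FCC) lattice, and every pair has its own Lennard-Jones (LJ) depth $V_{ij}<0$, drawn from a distribution $g$. Besides reporting glassy dynamics, they proposed that an inherent structure occurs with probability

$$
P_{\rm IS}\simeq\prod_{\langle ij\rangle}P_{eq}(V_{ij}),\qquad P_{eq}(V)\propto \mathrm e^{-V/T}g(V)\Psi(V),\qquad \Psi(V)=\left(-V-\tfrac32\bar V\right)^{-1/2},\tag{1}
$$

where $\bar V$ is the mean depth and $k_B=1$. To our knowledge, this remains the best available description. It involves three uncontrolled steps: the quenched depths are treated as thermal variables, only two particles are allowed to vibrate, and different bonds are taken to be independent.

The first step has precedents. Zhang and Lam [2] gave a nonrigorous argument for it in the vibration-free distinguishable-particle lattice model, and used it to construct equilibrium states directly. Rabin and coworkers studied related random-bond systems [3,4]. In random optimization problems, the construction is called quiet planting [5].

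Vibrations have been treated in other settings. Alloy theory assigns a vibrational entropy to each bond at first order in the stiffness differences [6]. Effective-medium theory describes networks of independent springs [7] and is known to be accurate at weak disorder [8]. Scalar springs with thermal stiffnesses were studied by Biskup and Kotecký [9] and by Buchholz [10], who proved correlation inequalities and uniqueness in certain regimes. We borrow from these works, but they do not determine the accuracy of Eq. (1).

In this work, we settle all three steps. Section I defines the models. Section II proves the first step at the level of individual samples and their trajectories. Section III corrects $\Psi$ and bounds the remaining error, and Sec. IV treats the correlations between bonds. Section V discusses the scope of the results. The proofs are in the appendices.

## I. Model

The depths $\mathbf V=\{V_{ij}\}$ of $N$ particles are independent with law $g$, and $\mathbb E$ denotes the average over them. We allow any $g$ on $[-1,-\frac14]$ that is not a single point mass. This includes both the strong and the fragile glass of Ref. [1]. We write $\beta=1/T$.

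**LJ model.** The energy is $\sum_{i<j}V_{ij}\phi(r_{ij})$, where

$$
\phi(r)=4\left[(\sigma/r)^6-(\sigma/r)^{12}\right]-\phi_c\quad(r<2.5\sigma),\qquad \phi(r)=0\quad(r\ge 2.5\sigma).
$$

The shift $\phi_c$ makes $\phi$ continuous and changes the energy of Ref. [1] only by a position-independent term. We add a hard core of arbitrarily small diameter. A diameter $\sigma/2$, for example, excludes only pair energies above 4000.

A state $\omega$ is the list of positions, and $W_\omega(\mathbf V)$ is its Boltzmann weight. The positions may range over the whole box or over any subset that is invariant under relabeling, such as the FCC configurations with $N_v$ vacancies.

**Harmonic model.** The factor $\Psi$ in Eq. (1) was derived for nearest-neighbor harmonic bonds in a perfect crystal. We use the same setting but let every particle vibrate.

A state $\omega$ is now an inherent structure, that is, an arrangement of the particles on the $N$ sites of a periodic cubic FCC box. Each of the $6N$ bonds $e$ has a stiffness $k_e=-V_e\in[\frac14,1]$. Displacements $u$ with zero mean stretch it by $(Bu)_e=\mathbf n_e\cdot(\mathbf u_{\mathbf x+\mathbf d}-\mathbf u_{\mathbf x})$, where $\mathbf n_e=\mathbf d/|\mathbf d|$. The energy is $\sum_e k_e[-1+\frac K2(Bu)_e^2]$. Integrating over $u$ gives

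$$
W_\omega=\left(\frac{2\pi T}{K}\right)^{(3N-3)/2}\mathrm e^{\beta\sum_ek_e}(\det H)^{-1/2},\qquad H=B^{\mathsf T}\,\mathrm{diag}(k)\,B.\tag{2}
$$

**Two ensembles.** Let $Z(\mathbf V)=\int W_\omega\,d\omega$, which is a sum in the harmonic model. Define

$$
\mathbb P=g(d\mathbf V)\,\frac{W_\omega\,d\omega}{Z(\mathbf V)},\qquad \mathbb Q=g(d\mathbf V)\,\frac{W_\omega\,d\omega}{\mathbb EZ}.
$$

The physical ensemble $\mathbb P$ fixes the depths and then equilibrates the particles. The planted ensemble $\mathbb Q$ treats both as thermal variables.

## II. Exact equilibrium ensemble

**Theorem 1.** *In either model and at every $T>0$, there is a constant $C$, independent of $N$, such that*

$$
0\le\ln\mathbb EZ-\mathbb E\ln Z\le C .
$$

*For every event $A$,*

$$
\mathbb Q(A)^2\le C\,\mathbb P(A),\qquad \mathbb P(A)\le\frac{C+\ln2}{\ln[1/\mathbb Q(A)]}.\tag{3}
$$

The proof is in Appendix A. The difference $\ln\mathbb EZ-\mathbb E\ln Z$ is the relative entropy of $\mathbb P$ with respect to $\mathbb Q$. It is bounded for the whole system, which is much stronger than equality of the free energies per particle.

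By Eq. (3), a property holds with probability tending to one in $\mathbb P$ if and only if it does so in $\mathbb Q$. The event $A$ may involve a trajectory of any duration started from $\omega$, because the dynamics is the same in both ensembles.

**Structure.** In the LJ model, averaging $W_\omega$ over the depths shows that the positions in $\mathbb Q$ are those of identical particles with the pair potential

$$
U_T(r)=-T\ln\int \mathrm e^{-\beta V\phi(r)}g(V)\,dV.
$$

For uniform $g$,

$$
U_T(r)=-\tfrac58\phi(r)-T\ln\frac{\sinh[3\beta\phi(r)/8]}{3\beta\phi(r)/8}.
$$

Every self-averaging structural quantity of the DPGC is therefore that of a monatomic system. This sharpens the central message of Ref. [1], since even the thermal fluctuations of the structure can be reproduced without any disorder.

**Bond depths.** Given the positions, the depths in $\mathbb Q$ are independent with laws

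$$
p(V|r_{ij})=g(V)\,\mathrm e^{-\beta V\phi(r_{ij})+\beta U_T(r_{ij})}.\tag{4}
$$

Select a number of pairs of order $N$ by any rule based on the positions, and let $\nu(dr)$ be the histogram of their lengths. By Eqs. (3) and (4), their depths in the physical system follow $\int p(V|r)\,\nu(dr)$, with sampling errors of order $N^{-1/2}$. The exact vibrational factor is thus

$$
\Psi(V)\propto\int\nu(dr)\,\mathrm e^{\beta U_T(r)}\,\mathrm e^{\beta V[1-\phi(r)]}.\tag{5}
$$

Equation (5) includes anharmonicity, strain and vacancies. It also covers the outer shells omitted in Eq. (1). At the simulated lattice constant $1.6\sigma$, second neighbors have $\phi\simeq0.21$, so their depths are biased as well.

**Initialization.** To obtain an equilibrium DPGC, one can equilibrate the monatomic system and then draw the depths from Eq. (4). No particle swaps are needed at any temperature.

## III. Inherent structures and vibrational factor

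We now turn to the harmonic model. In $\mathbb Q$, the bond stiffnesses have the joint law

$$
\mu(dk)\propto(\det H)^{-1/2}\prod_e \mathrm e^{\beta k_e}g(-k_e)\,dk_e .
$$

Let $P_{eq}$ be its one-bond marginal. Appendix D shows that bond histograms and pair correlations self-average under $\mu$. By Theorem 1, they take the same values in a typical physical sample.

**Free energy of an inherent structure.** Choose a reference stiffness $\kappa\in[\frac14,1]$ and define

$$
\xi_e=\frac{k_e-\kappa}{k_e+\kappa},\qquad \Xi=\mathrm{diag}(\xi_e),\qquad S=2\Pi-1,\qquad \Pi=B(B^{\mathsf T}B)^{-1}B^{\mathsf T}.
$$

The reflection $S$ depends only on the lattice; similar variables are used in the theory of composites [11]. Appendix B shows that every inherent structure has the free energy

$$
F_{\rm IS}=\sum_e\left[V_e+\frac T2\ln(\kappa-V_e)\right]-\frac T2\sum_{n\ge1}\frac{(-1)^n}{n}\,\mathrm{tr}(S\Xi)^n+\text{const}.\tag{6}
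$$

The series converges geometrically, since $\|S\Xi\|\le\frac35$. Its first term is $O(1)$ because $S_{ee}=-1/N$. Its second term is a pair interaction, $-\frac T4\sum_{e,f}S_{ef}^2\xi_e\xi_f$.

**Self-consistent factor.** The first sum in Eq. (6) suggests the distribution

$$
P_*(V)=\frac1{\mathcal N}\,\mathrm e^{-\beta V}g(V)\,(\kappa-V)^{-1/2},\qquad\text{with }\kappa\text{ fixed by}\qquad\langle\xi\rangle_*=0.\tag{7}
$$

Here $\mathcal N$ normalizes $P_*$, and $\langle\cdot\rangle_*$ is the average over $P_*$. The condition has the form of the effective-medium equation [7], but the distribution being averaged itself depends on $\kappa$. It has exactly one solution in $[\frac14,1]$. We measure the disorder by

$$
\delta^2=\left\langle\frac{(k-\kappa)^2}{4k\kappa}\right\rangle_*,
$$

which is about a quarter of the variance of $\ln k$. Let $Z_0=N!\,(2\pi T/K)^{(3N-3)/2}\det(B^{\mathsf T}B)^{-1/2}$.

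**Theorem 2.** *For every $g$ and every $T>0$, up to terms that vanish as $N\to\infty$:*

*(a) the total variation distance satisfies $d_{\rm TV}(P_{eq},P_*)\le\delta^4$;*

*(b) the relative entropy of $\mu$ with respect to the product of $6N$ copies of $P_*$ is at most $\delta^4$ per bond;*

*(c) the quenched free energy satisfies*

$$
0\le\frac1{6N}\,\mathbb E\ln\frac Z{Z_0}-\ln\!\left(\sqrt2\,\kappa^{1/4}\mathcal N\right)\le\delta^4 .
$$

The proof is in Appendix C. The theorem does not assume weak disorder.

**Comparison with Eq. (1).** Equation (1) corresponds to $\kappa=\frac32|\bar V|$, whereas Eq. (7) gives $\kappa=|\bar V|+O(\delta^2)$. The value $\frac32$ is the stiffness of a clamped cage. The true cage relaxes, and the FCC lattice has exactly two bonds per degree of freedom, which fixes the value at $1$.

For uniform $g$ and low $T$, set $s=\beta(V+1)$. A factor $(\kappa-V)^{-1/2}$ gives the density

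$$
\mathrm e^{-s}\left[1+\frac{(s-1)T}{2(1+\kappa)}\right]+O(T^2),\tag{8}
$$

with the error measured in $L^1$. The correction is $(s-1)T/4$ for Eq. (7) and $(s-1)T/5$ for Eq. (1). We have $\int_0^\infty|s-1|\mathrm e^{-s}ds=2/\mathrm e$ and $\delta^2=T^2/4+O(T^3)$. Theorem 2 therefore gives

$$
d_{\rm TV}\big(P_{eq},\text{Eq. (1)}\big)=\frac T{20\mathrm e}+O(T^2),\qquad d_{\rm TV}(P_{eq},P_*)\le\frac{T^4}{16}+O(T^5).
$$

Equation (1) thus captures four fifths of the leading vibrational effect. The slope $T/4$ agrees with first-order bond counting [6], while Eq. (7) is also correct at the next two orders.

As an illustration at $T=0.3$, hand quadrature gives $\kappa\simeq0.73$ and $\delta^4\simeq6\times10^{-4}$. The distance between Eq. (1) and $P_*$ is about ten times this bound.

**Anharmonicity.** The corrected slope does not depend on the harmonic approximation. Appendix E proves that, for nearest-neighbor LJ bonds in an unstrained crystal with particles confined near their sites, the error of $P_*$ is $O(T^{3/2})$. The error of Eq. (1) is again $T/(20\mathrm e)$ to leading order.

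## IV. Bond correlations

Let $C_{ef}$ be the covariance of $V_e$ and $V_f$ under $\mu$, and let $v$ be the variance of $V$ under $P_*$. Write $e+\mathbf x$ for the translate of bond $e$ by a lattice vector $\mathbf x$, in units of the bond length.

**Theorem 3.** *For every $g$, every $T>0$ and large $N$,*

$$
C_{ef}\ge0,\qquad\sum_{f\ne e}C_{ef}\le\tfrac19\,C_{ee}.
$$

*There is an absolute constant $c>0$ such that, along any sequence $N\to\infty$ for which the covariances converge, their limits satisfy*

$$
\sum_{|\mathbf x|\ge R}C_{e,e+\mathbf x}\ge c\,v^2R^{-3}\qquad\text{for all }R\ge1 .\tag{9}
$$

The proof is in Appendix D. Equation (9) excludes any decay faster than $r^{-6}$. No choice of $\Psi$ can therefore make the factorization exact, in contrast to the lattice model [2].

The first statement explains why Eq. (1) nevertheless works well: all the correlation coefficients of a bond with the rest of the crystal add up to at most $\frac19$.

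## V. Discussions

The depths of the DPGC are exactly independent once the instantaneous positions are given. They become correlated when the vibrations are integrated out to define inherent structures. Equations (4) and (5) describe the first level, and Eqs. (6)–(9) describe the second.

The results have the following limits.

- Theorem 1 covers the simulated model, apart from the added hard core. It reduces that model to a monatomic one, but does not solve the latter or prove that it crystallizes.
- The constant $C$ is large, so Theorem 1 gives no useful numerical bound at the simulated system size.
- Theorems 2 and 3 concern the harmonic model in which $\Psi$ was originally derived. With strain and outer shells, Eq. (5) should be used instead of Eq. (7).
- We have not proved an upper bound matching Eq. (9).

In conclusion, the equilibrium ensemble of the DPGC can be constructed explicitly at every temperature. Its harmonic vibrational factor is given by Eq. (7) with a proved fourth-order error, and its factorization over bonds is accurate but never exact.

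## Appendix A: Equivalence of the ensembles

We use only three properties.

1. $W_\omega$ depends only on the depths along the edges of a graph $G_\omega$ on the particle labels, whose degrees are at most $z$.
2. $\ln W_\omega$ is convex in $\mathbf V$, with partial derivatives bounded in magnitude by $\lambda$.
3. Relabeling the particles preserves $d\omega$ and carries $W_\omega$ and $G_\omega$ along.

In the LJ model, the hard core and the cutoff bound $z$, and $\lambda=\beta\sup|\phi|$. In the harmonic model, $z=12$ and $-\ln\det H$ is convex. There we may take $\lambda=\beta+2$, since $0\le\partial\ln\det H/\partial k_e\le1/k_e$ (Appendix B).

**Overlap of two graphs.** Let $G$ and $G'$ have degrees at most $z$. Relabel $G'$ by a uniform random permutation $\pi$, and let $m$ be the number of edges common to $G$ and $\pi G'$. For $b>0$,

$$
(1+b)^m=\sum_{F\subseteq G}b^{|F|}\,\mathbf 1[F\subseteq\pi G'] .
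$$

An edge set $F$ with $n$ vertices and $j$ components has at most $N^jz^n$ embeddings in $G'$. Each is realized with probability $(N-n)!/N!\le(\mathrm e/N)^n$. The resulting bound is multiplicative over components, so the sum over $F$ is at most the exponential of the sum over connected $F$.

The graph $G$ has at most $Nz^{2n}$ connected vertex sets of size $n$, because each is traced out by a walk of fewer than $2n$ steps. Each spans at most $zn/2$ edges. With $a=\mathrm ez^3(1+b)^{z/2}$ and $N\ge2a$, we obtain

$$
\mathbb E_\pi(1+b)^m\le\exp\Big[N^2\sum_{n\ge2}(a/N)^n\Big]\le \mathrm e^{2a^2}.\tag{A1}
$$

For $N<2a$, the overlap is bounded by $za$.

**Second moments.** Let $m$ now be the overlap of $G_\omega$ and $G_{\omega'}$. Replacing the $m$ shared depths in $W_{\omega'}$ by independent copies changes it by at most a factor $\mathrm e^{\lambda m}$. Hence

$$
\mathbb E[W_\omega W_{\omega'}]\le \mathrm e^{\lambda m}\,\mathbb EW_\omega\,\mathbb EW_{\omega'}.
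$$

The measure $\mathbb EW_\omega\,d\omega$ is invariant under relabeling. Equation (A1) with $1+b=\mathrm e^{1+\lambda}$ therefore gives

$$
\mathbb E\left[Z^2\langle \mathrm e^m\rangle\right]\le C_1(\mathbb EZ)^2,
$$

where $\langle\cdot\rangle$ averages over two independent equilibrium states with the same $\mathbf V$.

The derivative $|\partial\ln Z/\partial V_{ij}|$ is at most $\lambda$ times the probability that $ij\in G_\omega$. Squaring and summing gives $|\nabla\ln Z|^2\le\lambda^2\langle m\rangle$. Thus

$$
\mathbb EZ^2\le C_1(\mathbb EZ)^2,\qquad\mathbb E\left[Z^2|\nabla\ln Z|^2\right]\le\lambda^2C_1(\mathbb EZ)^2 .\tag{A2}
$$

**Lower bound on $\mathbb E\ln Z$.** We adapt a convexity argument of Talagrand [12]. By the Paley–Zygmund inequality, $Z\ge\mathbb EZ/2$ with probability at least $1/(4C_1)$. Put $M=32\lambda^2C_1^2$. By Eq. (A2) and Markov's inequality, the set

$$
\mathcal G=\{Z\ge\mathbb EZ/2,\ |\nabla\ln Z|^2\le M\}
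$$

has probability at least $1/(8C_1)$.

The function $\ln Z$ is convex. Let $h$ be the supremum of its tangent planes at points of $\mathcal G$. Then $h\le\ln Z$, with equality on $\mathcal G$, and $h$ is convex and $\sqrt M$-Lipschitz.

A convex $\sqrt M$-Lipschitz function of independent variables in intervals of length at most one has variance at most $M$ [13]. Chebyshev's inequality then gives

$$
\mathbb E\ln Z\ge\mathbb Eh\ge\ln\mathbb EZ-\ln2-\sqrt{8C_1M}.
$$

The opposite bound, $\mathbb E\ln Z\le\ln\mathbb EZ$, is Jensen's inequality.

**Events.** We have $d\mathbb Q/d\mathbb P=Z/\mathbb EZ$. The Cauchy–Schwarz inequality and Eq. (A2) give the first part of Eq. (3). The relative entropy of $\mathbb P$ with respect to $\mathbb Q$ is at least that of the two-valued indicator of $A$, and hence at least $\mathbb P(A)\ln[1/\mathbb Q(A)]-\ln2$. This gives the second part. ∎

## Appendix B: Elastic identities

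**Rigidity.** The Fourier transform of $B^{\mathsf T}B$ is

$$
\hat H_0(\mathbf q)=\sum_{\mathbf d}2(1-\cos\mathbf q\cdot\mathbf d)\,\mathbf n\mathbf n^{\mathsf T},
$$

summed over the six bond directions. For any $\mathbf u\neq0$, the bonds perpendicular to $\mathbf u$ lie in a $\{111\}$ or a $\{100\}$ plane, and the remaining bonds generate the lattice.

It follows that $\hat H_0$ is positive definite at every $\mathbf q\neq0$ in the Brillouin zone, and so is its leading term at small $\mathbf q$. Thus $B$ has rank $3N-3$, and

$$
c|\mathbf q|^2\le\hat H_0(\mathbf q)\le C|\mathbf q|^2.\tag{B1}
$$

From here on, $c$ and $C$ denote positive constants that may change from line to line.

**Cage stiffness.** The stiffness that the rest of the crystal offers to bond $e$ is given by the dual variational principles

$$
\kappa_e=\min_{(Bu)_e=1}\sum_{f\ne e}k_f(Bu)_f^2,\qquad\frac1{\kappa_e}=\min_{B^{\mathsf T}\tau=0,\ \tau_e=1}\sum_{f\ne e}\frac{\tau_f^2}{k_f}.\tag{B2}
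$$

The minimizers are related by $\tau_f=-k_f(Bu)_f/\kappa_e$ for $f\ne e$. The value $\kappa_e$ does not depend on $k_e$.

Let $\Gamma=BH^{-1}B^{\mathsf T}$. Then $\Gamma_{ee}=\max_u(Bu)_e^2/u^{\mathsf T}Hu=1/(k_e+\kappa_e)$, and

$$
\frac{\partial\ln\det H}{\partial k_e}=\Gamma_{ee},\qquad\frac{\partial\Gamma_{ee'}}{\partial k_f}=-\Gamma_{ef}\Gamma_{fe'} .\tag{B3}
$$

In particular, $\det H$ is proportional to $k_e+\kappa_e$ as a function of $k_e$.

The matrix $Y_{ef}=\sqrt{k_ek_f}\,\Gamma_{ef}$ is an orthogonal projector of rank $3N-3$. Its diagonal entries $y_e=k_e/(k_e+\kappa_e)$ therefore obey

$$
\sum_ey_e=3N-3,\qquad\sum_{e\ne f}Y_{ef}^2=y_f(1-y_f).\tag{B4}
$$

Equation (B3) also gives, for $f\neq e$,

$$
w_{ef}\equiv\frac{\partial\ln\kappa_e}{\partial\ln k_f}=\frac{Y_{ef}^2}{y_e(1-y_e)}\ge0.\tag{B5}
$$

**Bounds on the cage.** For $k\equiv1$ all bonds are equivalent. Equation (B4) then gives $\Pi_{ee}=\frac12-\frac1{2N}$ and $\kappa_e=\theta\equiv(N+1)/(N-1)$. Moving only the two ends of $e$ in Eq. (B2) would instead give the upper bound $\frac32$ used in Eq. (1).

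Let $u^0$ be the minimizer for $k\equiv1$, and put $J_{ef}=(Bu^0)_f^2/\theta$, so that $\sum_{f\ne e}J_{ef}=1$. Using $u^0$ and its dual as trial fields for general $k$ gives

$$
\kappa_e\le\theta\sum_{f\ne e}J_{ef}k_f,\qquad\frac1{\kappa_e}\le\frac1\theta\sum_{f\ne e}\frac{J_{ef}}{k_f}.\tag{B6}
$$

Below we set $\theta=1$, which changes the estimates by $O(1/N)$. Then $\kappa_e\in[\frac14,1]$ and $y_e\in[\frac15,\frac45]$.

**Determinant.** Put $X=\mathrm{diag}(k)/\kappa$. Sylvester's identity gives $\det H/\det(\kappa B^{\mathsf T}B)=\det[1+\Pi(X-1)]$. Moreover, $1+\Pi(X-1)=(1+S\Xi)(X+1)/2$. Hence

$$
\det H=\det(\kappa B^{\mathsf T}B)\,\det(1+S\Xi)\prod_e\frac{k_e+\kappa}{2\kappa}.\tag{B7}
$$

Inserting this in Eq. (2) and expanding $\ln\det(1+S\Xi)$ yields Eq. (6).

## Appendix C: Vibrational factor

**Ranges.** As $k$ runs over $[\frac14,1]$, the variable $\xi=\tanh[\frac12\ln(k/\kappa)]$ runs over an interval $[-p,p']$ with $\operatorname{artanh}p+\operatorname{artanh}p'=\ln2$. Therefore

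$$
p,p'\le\tfrac35,\qquad p+p'\le\tfrac23,\qquad pp'\le\tfrac19 .
$$

The mean $\langle\xi\rangle_*$ is nonnegative at $\kappa=\frac14$ and nonpositive at $\kappa=1$, so it has a zero. At a zero, $\langle(\xi+p)(p'-\xi)\rangle_*\ge0$ gives

$$
\epsilon^2\equiv\langle\xi^2\rangle_*\le\tfrac19 .
$$

The derivative of $\langle\xi\rangle_*$ with respect to $\ln\kappa$ there is $-\frac12+\frac34\epsilon^2<0$, so the zero is unique. Also $\epsilon^2\le\delta^2$, because $\delta^2=\langle\xi^2/(1-\xi^2)\rangle_*$.

For a fixed bond $e$, write $\xi=\xi_e$ and $\zeta=(\kappa_e-\kappa)/(\kappa_e+\kappa)\in[-p,p']$. Then $x=\xi\zeta$ lies in $[-\frac19,\frac9{25}]$, and

$$
(1-x)^{-1/2}=1+\tfrac12x+r_1x^2,\qquad(1-x)^{-3/2}=1+\tfrac32x+r_3x^2,\tag{C1}
$$

with $0\le r_1\le0.55$ and $0\le r_3\le3.2$. Both remainders increase with $x$, so it suffices to check these bounds at $x=\frac9{25}$.

**Conditional law.** Direct algebra gives

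$$
k_e+\kappa_e=\frac{(k_e+\kappa)(\kappa_e+\kappa)}{2\kappa}\,(1-\xi\zeta),\qquad 2y_e-1=\frac{\xi-\zeta}{1-\xi\zeta}.
$$

Given all the other bonds, the law of bond $e$ therefore has the following density with respect to $P_*$:

$$
\frac{(1-\xi\zeta)^{-1/2}}{n(\zeta)},\qquad 1\le n(\zeta)\equiv\langle(1-\xi\zeta)^{-1/2}\rangle_*\le1+0.55\,\epsilon^2\zeta^2 .\tag{C2}
$$

This density lies between $\frac34$ and $\frac54$.

**Fluctuations of the cage.** Let $\mathsf E$ denote the average over $\mu$, and define

$$
\chi(k)=\frac14\left(\frac k\kappa+\frac\kappa k-2\right)=\frac{\xi^2}{1-\xi^2}.
$$

Adding the two inequalities in Eq. (B6) with the appropriate weights gives

$$
\zeta^2\le\chi(\kappa_e)\le\sum_{f\ne e}J_{ef}\,\chi(k_f).\tag{C3}
$$

By Eq. (C2), every one-bond marginal is at most $\frac54P_*$. Hence

$$
\mathsf E\zeta^2\le\tfrac54\delta^2.\tag{C4}
$$

**Sum rule.** Symmetry and Eq. (B4) give $\mathsf E(2y_e-1)=-1/N$. In the limit, this reads

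$$
\mathsf E\left[\frac{\langle(\xi-\zeta)(1-\xi\zeta)^{-3/2}\rangle_*}{n(\zeta)}\right]=0 .
$$

By Eq. (C1) and $\langle\xi\rangle_*=0$, the numerator equals

$$
-\left(1-\tfrac32\epsilon^2\right)\zeta+\zeta^2\langle r_3\,\xi^2(\xi-\zeta)\rangle_* .
$$

Using $|\xi-\zeta|\le\frac23$, $1-\frac32\epsilon^2\ge\frac56$ and $n\ge1$, we find

$$
|\mathsf E(\zeta/n)|\le2.56\,\epsilon^2\,\mathsf E\zeta^2 .\tag{C5}
$$

**Proof of (a).** Averaging Eq. (C2) over the other bonds and using normalization gives

$$
\frac{P_{eq}}{P_*}-1=\frac\xi2\,\mathsf E(\zeta/n)+Q(\xi)-\langle Q\rangle_*,\qquad 0\le Q(\xi)\le0.55\,\xi^2\,\mathsf E\zeta^2 .
$$

Since $\langle|\xi|\rangle_*\le\frac13$, Eqs. (C4) and (C5) imply

$$
d_{\rm TV}(P_{eq},P_*)\le\tfrac12(0.43+1.1)\,\epsilon^2\,\mathsf E\zeta^2\le0.96\,\delta^4 .
$$

**Proof of (b).** By the chain rule and convexity, the relative entropy per bond is at most the mean relative entropy of the conditional law (C2) with respect to $P_*$. For each $\zeta$, the latter is at most the $P_*$-variance of the density (C2).

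Equation (C1) gives $|(1-x)^{-1/2}-1|\le0.7|x|$, so this variance is at most $0.49\,\epsilon^2\zeta^2$. By Eq. (C4), its mean is at most $0.62\,\delta^4$.

**Proof of (c).** Equations (2) and (B7) give

$$
\frac{\mathbb EZ}{Z_0}=\kappa^{3/2}\left(\sqrt2\,\kappa^{1/4}\mathcal N\right)^{6N}\Lambda_{6N}.
$$

Here $\Lambda_j$ is the average of $\det(1+S\Xi)^{-1/2}$ when the first $j$ bonds are drawn independently from $P_*$ and the others are fixed at $\kappa$. In particular, $\Lambda_0=1$.

As a function of $\xi_j$, the determinant is proportional to $1-\xi_j\zeta_j$. Thus $\Lambda_j/\Lambda_{j-1}$ is the mean of $n(\zeta_j)$ in the measure with total weight $\Lambda_{j-1}$, after normalization.

In that measure, the first $j-1$ bonds still obey Eq. (C2), and the others have $\chi=0$. Equation (C3) then shows that Eq. (C4) still holds. Therefore

$$
1\le\Lambda_j/\Lambda_{j-1}\le1+0.69\,\delta^4 .
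$$

Multiplying over $j$ and applying Theorem 1 completes the proof. ∎

## Appendix D: Self-averaging and correlations

Let $\mathsf E_e$, $\mathrm{Var}_e$ and $\mathrm{Cov}_e$ refer to bond $e$ with all others held fixed. Write $t_f=\ln k_f$ and $\partial_f=\partial/\partial t_f$. Differentiating the conditional law gives, for smooth $F$ and $f\ne e$,

$$
\partial_f\mathsf E_eF=\mathsf E_e\partial_fF+\tfrac12w_{ef}\,\mathrm{Cov}_e(F,y_e),\tag{D1}
$$

while $\partial_e\mathsf E_eF=0$.

**Variance inequality.** We use a contraction argument of the path-coupling type [14]. Suppose $|\partial_fF|\le1$ for all $f$. Since $0\le\partial_ey_e\le\frac14$ and $t_e$ lies in an interval of length $\ln4$,

$$
|\mathrm{Cov}_e(F,y_e)|\le\tfrac14\mathrm{Var}_e\,t_e\le\frac{(\ln4)^2}{16}.
$$

Equations (B4) and (B5), together with $y_e(1-y_e)\ge\frac4{25}$, give $\sum_{e\ne f}w_{ef}\le\frac{25}{16}$. The last terms in Eq. (D1), summed over $e$, are therefore at most $25(\ln4)^2/512<0.094$ in magnitude.

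For large $N$, the operator $\mathcal T=(6N)^{-1}\sum_e\mathsf E_e$ thus multiplies $\max_f\sup|\partial_fF|$ by at most $1-0.9/(6N)$. Consequently $\mathcal T^nF$ converges to $\mathsf EF$ at this geometric rate. The operator is self-adjoint in $L^2(\mu)$, and smooth functions are dense, so its spectral gap is at least $0.9/(6N)$. Equivalently,

$$
\mathrm{Var}\,F\le\tfrac{10}9\sum_e\mathsf E\,\mathrm{Var}_eF.\tag{D2}
$$

Spatial averages of bounded functions of finitely many bonds therefore have variance $O(1/N)$. Taking $F=\sum_ek_e$ and using $\mathsf E\,\mathrm{Var}_ek_e\le C_{ee}$ gives $\sum_{f\ne e}C_{ef}\le\frac19C_{ee}$.

**Positivity.** By Eq. (B3), for $e\ne f$,

$$
\partial_e\partial_f\left(-\tfrac12\ln\det H\right)=\tfrac12Y_{ef}^2\ge0 .
$$

The FKG inequality [15] states that, for a density with this property relative to a product measure, increasing functions have nonnegative covariance. Its scalar counterpart was used in Ref. [10]. It gives $C_{ef}\ge0$.

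For a quantitative bound, put $h=\mathsf E_ek_e$. Then, for $f\ne e$,

$$
C_{ef}=\mathrm{Cov}(h,k_f)=\mathsf E\,\mathrm{Cov}_f(h,k_f)+\mathrm{Cov}(\mathsf E_fh,\mathsf E_fk_f).
$$

Equation (D1) shows that conditional averaging preserves increasing functions. The last covariance is therefore nonnegative.

By Eq. (C2), the conditional variance of any $k_e$ is at least $\frac34v$. Since $\partial y_e/\partial k_e\ge c$, Eqs. (B5) and (D1) give $\partial h/\partial k_f\ge c\,v\,\Gamma_{ef}^2$.

By Eq. (B3), $\Gamma_{ef}$ is proportional to $1/(k_f+\kappa_f)$ as a function of $k_f$. It thus changes by a bounded factor over the range of $k_f$. We conclude that

$$
C_{ef}\ge c\,v^2\,\mathsf E\Gamma_{ef}^2\ge c\,v^2(\mathsf E\Gamma_{ef})^2.\tag{D3}
$$

**Algebraic tail.** Let $\gamma(\mathbf x)=\mathsf E\Gamma_{e,e+\mathbf x}$. The bounds on $k$ give the matrix inequalities $\Pi\le\Gamma\le4\Pi$. The Fourier transform of $\gamma$ therefore obeys

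$$
\hat\pi\le\hat\gamma\le4\hat\pi\le4,\qquad\hat\pi(\mathbf q)=2(1-\cos\mathbf q\cdot\mathbf d)\,\mathbf n^{\mathsf T}\hat H_0(\mathbf q)^{-1}\mathbf n .
$$

Pass to a subsequence along which $\gamma$ converges pointwise. These inequalities then hold almost everywhere for the limit.

By Eq. (B1), $\hat\gamma$ is comparable to $(\mathbf q\cdot\mathbf n)^2/|\mathbf q|^2$ near the origin. Hence there are absolute constants $c_0,c_1>0$ such that, for small $\mathbf q$,

$$
\hat\gamma\ge2c_0\quad\text{if }|\mathbf q\cdot\mathbf n|\ge\tfrac12|\mathbf q|,\qquad\hat\gamma\le c_0\quad\text{if }|\mathbf q\cdot\mathbf n|\le c_1|\mathbf q| .
$$

Choose a smooth, compactly supported function $0\le\varphi\le1$ that equals one on the unit ball, and put $\gamma_R(\mathbf x)=\varphi(\mathbf x/R)\gamma(\mathbf x)$. Its transform is the convolution of the bounded function $\hat\gamma$ with a smooth kernel of width $1/R$. Thus $|\nabla\hat\gamma_R|\le CR$.

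For a small absolute constant $\eta$, the function $\hat\gamma_R$ varies by less than $c_0/2$ on the ball $|\mathbf q|\le\eta/R$. It must then differ from $\hat\gamma$ by at least $c_0/4$ throughout one of the two cones within this ball. That region has volume at least $cR^{-3}$. Parseval's identity gives

$$
\sum_{|\mathbf x|\ge R}\gamma(\mathbf x)^2\ge\sum_{\mathbf x}[\gamma(\mathbf x)-\gamma_R(\mathbf x)]^2\ge cR^{-3}.
$$

Together with Eq. (D3), this proves Eq. (9). ∎

## Appendix E: Anharmonic bonds

Take uniform $g$ and a perfect crystal with spacing $2^{1/6}\sigma$, in which nearest neighbors interact through the unshifted LJ potential. Fix the center of mass and impose $|\mathbf u_{\mathbf x}|\le\eta$, with $\eta$ small but fixed. The three properties used in Appendix A hold, so we may work in $\mathbb Q$. In this appendix, $\mathsf E$ is the average over $\mathbb Q$.

For a bond with relative displacement $\mathbf w$, let $\psi(\mathbf w)=1-\phi(|\mathbf d+\mathbf w|)\ge0$. Then

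$$
\nabla^2\psi=K\mathbf n\mathbf n^{\mathsf T}+O(|\mathbf w|),\qquad\mathbf w\cdot\nabla\psi=2\psi+O(|\mathbf w|^3).
$$

Given $\psi$, the variable $s=\beta(V+1)$ is exponential with rate $1-\psi$, truncated at $3\beta/4$. The effective energy is therefore $U=\sum_ef_T(\psi_e)$, where $f_T'=\langle k\rangle=1+O(T)$ and $f_T''=-\beta\,\mathrm{Var}\,k=O(T)$.

**Moments.** By Eq. (B1), for small $\eta$ and $T$ the Hessian of $U$ is at least a constant times the lattice Laplacian. The domain is convex, so the Brascamp–Lieb inequalities [16] apply.

They bound the centered moments of each displacement component by those of the corresponding Gaussian field, whose variance is $O(T)$ in three dimensions. The mean displacement vanishes by translation invariance. Hence $\mathsf E|\mathbf u_{\mathbf x}|^j=O(T^{j/2})$ for each $j\ge1$, uniformly in $N$. The same inequalities show that spatial averages of smooth bond functions have variance $O(1/N)$.

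**Equipartition.** Rescaling the displacements gives

$$
\mathbb Q\Big(\max_{\mathbf x}|\mathbf u_{\mathbf x}|\le\ell\eta\Big)=\ell^{3N-3}\,\mathsf E\,\mathrm e^{-\beta[U(\ell u)-U(u)]},\qquad\ell\le1 .
$$

The marginal density of $\mathbf u_{\mathbf x}$ is log-concave, and it is even by inversion symmetry. It is therefore nonincreasing along rays. For $\ell$ near one,

$$
\mathbb Q(|\mathbf u_{\mathbf x}|>\ell\eta)\le C(1-\ell)\,\mathbb Q(|\mathbf u_{\mathbf x}|>\eta/2)\le C(1-\ell)\,T .
$$

Differentiating the rescaling identity at $\ell=1$, with a union bound over sites, gives

$$
\mathsf E[u\cdot\nabla U]=(3N-3)T+O(NT^2).
$$

The left side equals $6N[2\,\mathsf E\psi+O(T^{3/2})]$. Thus $\mathsf E\psi=T/4+O(T^{3/2})$ as $N\to\infty$, while $\mathsf E\psi^2=O(T^2)$.

**Bond distribution.** Up to an exponentially small truncation error, the conditional density of $s$ is $\mathrm e^{-s}[1+(s-1)\psi]+O(\psi^2)$ in $L^1$. Averaging gives

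$$
P_{eq}(s)=\mathrm e^{-s}\left[1+\tfrac14(s-1)T\right]+O(T^{3/2}).
$$

Comparison with Eq. (8) proves the statement at the end of Sec. III. ∎
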